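\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\av}[1]{\langle #1\rangle_e}
\newcommand{\half}{\tfrac12}
\begin{document}

\begin{center}
{\Large\bf Spin Alignment in the Production of Heavy Mesons of Arbitrary Orbital Angular Momentum via Heavy Quark Fragmentation}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive in closed form the fragmentation functions for a heavy quark of given helicity to produce a heavy meson in any state $^{2S+1}L_J$ and with any helicity. They hold for every ratio of the quark masses, at order $\alpha_s^2$ and at leading order in the velocity for each partial wave, and they include the dependence on transverse momentum. Polarized functions were previously available for S and P waves, and unpolarized ones for D waves. In the heavy quark limit we obtain the Falk--Peskin helicity probabilities of every doublet. They decrease strictly with the modulus of the helicity, and the Chen--Wise value $w_{3/2}=29/114$ is the first nontrivial case. The mean momentum fraction $\langle z\rangle$ is found to depend on the helicity. We also prove, for all $L$, the spin counting rule conjectured by Cheung and Yuan, and we identify a spurious term in the published $^3D_1$ function.
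\end{abstract}

\section{Introduction}

The fragmentation of a heavy quark into a meson made of two heavy quarks can be calculated in perturbative QCD \cite{bcfrags}. It is therefore one of the few hadronization processes in which the helicity populations of the hadron can be predicted. Cheung and Yuan \cite{CY} obtained the functions $D^L$ and $D^T$ for the longitudinal and transverse $B_c^*$, extending the equal mass result of Ref.~\cite{falketal}; see also Ref.~\cite{chen}. The alignment that they found is a few percent, and it disappears when the fragmenting quark becomes infinitely heavy.

Orbital excitations behave differently. Falk and Peskin \cite{FP} observed that light degrees of freedom with angular momentum $j\ge3/2$ can remain aligned in the heavy quark limit. The alignment is described by the probabilities $w_{|\mu|}$ that they have helicity $\pm\mu$, and heavy quark symmetry leaves these numbers undetermined. The corresponding transverse momentum dependent functions have recently been classified for arbitrary $j$ \cite{vonkuk}.

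Dynamical calculations have proceeded one partial wave at a time. The P-wave functions were obtained in Refs.~\cite{chen,yuanP}. Their polarized versions give $w_{3/2}=29/114$ \cite{CW,yuanhel}, and the polarized S- and P-wave quarkonium functions are collected in Ref.~\cite{MQZ}. The D-wave functions were calculated in Ref.~\cite{CYD}, summed over helicities. That paper also conjectured a spin counting rule for all $L$. Later work has refined the lowest waves. The S-wave functions are known at next-to-leading order in $\alpha_s$ \cite{nlo} and through relative order $v^4$ \cite{v2,v4}, where $v$ is the quark velocity in the meson, and the P-wave functions through relative order $v^2$ \cite{v2P}. To our knowledge there is no result for the individual D-wave helicities, and none for any $L\ge3$.

Here we solve the leading order problem for all $L$, $S$, $J$ and helicities together. Two facts make this possible. First, the leading term of each partial wave can be found by treating the relative momentum as a null vector. This is a classical device of the theory of spherical harmonics \cite{CH}; formulas for all $L$ in the simpler case of two-photon decays were given in Ref.~\cite{ABC}. Second, the phase space at fixed $z$ can be mapped onto a sphere with uniform measure, on which the amplitude is a polynomial. Each fragmentation function then becomes a finite sum of squares.

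We calculate the production of the pair in the color singlet state that dominates the meson. For $L\ge1$, NRQCD factorization \cite{BBL} also involves lower partial waves with independent matrix elements. Our statements about alignment refer to the singlet channel. All functions are given at the initial scale, before Altarelli--Parisi evolution.

Section 2 contains the derivation and the comparison with known cases. The heavy quark limit is taken in Section 3, and the helicity probabilities are evaluated in Section 4. Sections 5 and 6 treat $\langle z\rangle$ and the transverse momentum. The counting rule is proved in Section 7, and Section 8 is a summary.

\section{Fragmentation Functions for Polarized $^{2S+1}L_J$ Mesons}

We treat $b\to(b\bar c)+c$; the $\bar b$ case follows by charge conjugation. Let $M=m_b+m_c$, $r=m_c/M$ and $\bar r=1-r$. Any $0<r<1$ is allowed, and $r=1/2$ describes color singlet quarkonium. For a quark of helicity $h$ and a meson of helicity $\lambda$, the fragmentation function is \cite{bcfrags,CY}
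\begin{equation}\label{def}
D_{(h;\lambda)}(z)=\frac1{16\pi^2}\int ds\;\theta\Big(s-\frac{M^2}z-\frac{m_c^2}{1-z}\Big)\lim_{q_0\to\infty}\frac{|{\cal M}|^2}{|{\cal M}_0|^2}\,.
\end{equation}
Here $q$ is the momentum of the fragmenting quark, $s=q^2$, and ${\cal M}_0$ is the amplitude for the same source to make an on-shell quark. We use the gauge defined by the null vector $n=(1,-\vec p/|\vec p|)$, where $p$ is the meson momentum, so that $z=n\cdot p/n\cdot q$.

In this gauge a single diagram contributes \cite{bcfrags}. Let $p_1$, $p_2$ and $p'$ be the momenta of the $b$, $\bar c$ and $c$. Put $\ell=p_2+p'$ and ${\cal J}^\alpha=\bar u(p')\gamma^\alpha v(p_2)$. Since $\ell\cdot{\cal J}=0$, the free quark amplitude without its color factor is
\begin{equation}\label{amp}
{\cal A}=\frac{g^2}{\ell^2}\,\bar u(p_1)\left[\frac{\slashed{\cal J}(\slashed q+m_b)}{s-m_b^2}-\frac{n\cdot{\cal J}}{n\cdot\ell}\right]\chi\,.
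\end{equation}
Only the part of the source spinor with $\slashed n\chi=0$ survives the limit in Eqn.~(\ref{def}).

We go to the meson rest frame, set $m_c=1$, rescale $n$ to $(1,\bm n)$, and take the third axis along $\bm n$. In the Dirac representation we choose $\chi=(\zeta,\zeta)^T$ with $\zeta=(1,0)^T$. Because $\bm n$ points against the direction of flight, this source makes a quark with $h=-\half$. It gives $|{\cal M}_0|^2=2M/z$ for each color. The other helicity follows from parity, $D_{(h;\lambda)}=D_{(-h;-\lambda)}$.

Consider first the phase space. Write $p'=(\gamma,(1+\gamma)\bm a)$, so that $|\bm a|<1$ and $1+\gamma=2/(1-a^2)$, and define
\begin{equation}
x=\frac{rz}{1-\bar rz}\,,\qquad \rho=1-x=\frac{1-z}{1-\bar rz}\,.
\end{equation}
Fixing $z$ means that $n\cdot p'=|\bm a-\bm n|^2/(1-a^2)$ equals $\rho/x$. This is the equation of a sphere,
\begin{equation}\label{sphere}
\bm a=x\,\bm n+\rho\,\bm e\,,\qquad |\bm e|=1\,.
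\end{equation}
With $u=(1-e_3)/2$ we have
\begin{equation}\label{kin}
1-a^2=4x\rho u\,,\qquad s-m_b^2=2M(1+\gamma)=\frac M{x\rho u}\,.
\end{equation}
The range of $s$ in Eqn.~(\ref{def}) is $0<u\le1$. We write $\av{\cdots}$ for the average over the directions of $\bm e$. For an axially symmetric function it equals $\int_0^1du$.

Next consider the bound state. Let the $\bar c$ have momentum $\bm k$ and Pauli spinor $\eta$, and let the $b$ have momentum $-\bm k$ and Pauli spinor $\xi$. The amplitude is linear in the matrix $\Phi=\eta\xi^\dagger$. Near the origin the conjugate wave function of an $L$-wave is
\[
\frac{R^{(L)}(0)}{L!\sqrt{8\pi}}\,\frac{\Psi}{\|\Psi\|}\,,\qquad \|\Psi\|^2=\half\av{\tr\Psi(\bm e)^\dagger\Psi(\bm e)}\,.
\]
Here $R^{(L)}$ is the $L$th derivative of the radial wave function, and $\Psi$ is a $2\times2$ matrix of homogeneous harmonic polynomials of degree $L$. At leading order in $v$, and up to the phase $(-i)^L$, we obtain ${\cal M}$ from ${\cal A}$ by the projection
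\begin{equation}\label{proj}
\Phi\to\frac1{L!}\Psi(\nabla_k)\Big|_{\bm k=0}\,,\qquad\text{times}\qquad\frac{C_F}{\sqrt{N_c}}\sqrt{\frac M{2m_b}}\,\frac{R^{(L)}(0)}{\sqrt{8\pi}\,\|\Psi\|}\,.
\end{equation}
Since $\Psi$ is harmonic, this operation annihilates every multiple of $\bm k^2$. We may therefore put $\bm k^2=0$ throughout, whatever the value of $L$.

Introduce
\begin{gather*}
K=\bm\sigma\cdot\bm k\,,\qquad A=\bm\sigma\cdot\bm a\,,\qquad \Delta=\bm\sigma\cdot(\bm e-\bm n)\,,\qquad\tau=\tr K\Phi\,,\\
\kappa=\frac r{2\bar r}\,,\qquad\kappa_\pm=\half\pm\kappa\,.
\end{gather*}
Then $K^2=0$, $K\Phi K=\tau K$, $A=\sigma_3+\rho\Delta$ and $\Delta^2=4u$. The spinors are
\[
\bar u(p_1)=\sqrt{2m_b}\,\xi^\dagger(1,\kappa K)\,,\quad v(p_2)=\sqrt2\,(\half K\eta,\eta)^T,\quad\bar u(p')=\sqrt{1+\gamma}\,\xi'^\dagger(1,-A)\,.
\]
The other ingredients of Eqn.~(\ref{amp}) are
\begin{gather*}
\ell^2=2(1+\gamma)(1-\bm a\cdot\bm k)\,,\qquad n\cdot\ell=(1-xk_3)/x\,,\\
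{\cal J}^\alpha=\sqrt{2(1+\gamma)}\;\xi'^\dagger\big(A+\half K,\ \bm\sigma+\half A\bm\sigma K\big)\eta\,,\\
(\slashed q+m_b)\chi=2m_b(\zeta,0)^T+(1+\gamma)\rho\,(-\Delta\zeta,\Delta\zeta)^T.
\end{gather*}
We join the two spin lines using $\sigma^iB\sigma^i=2\,\tr B-B$. The result is
\begin{gather}
{\cal A}=g^2\sqrt{\frac{m_b}{1+\gamma}}\;\frac{\xi'^\dagger T\zeta}{1-\bm a\cdot\bm k}\,,\nonumber\\
T=2\bar rx\rho u\Big[(A+\half K)\Phi+\kappa\big(2\tau-\Phi K-\half\tau AK\big)\Big]-\frac{r\rho}2W\Delta-\frac{x\rho\,\Delta V}{1-xk_3}\,,\label{T}
\end{gather}
where
\begin{gather*}
W=(A-1)Z+2\,\tr Z+\tau(1+A)\,,\\
Z=(1-\half K)\Phi(1+\kappa K)\,,\qquad V=(1-\half\sigma_3K)\Phi(1+\kappa K)\,.
\end{gather*}
The first two terms of $T$ come from the two terms of $(\slashed q+m_b)\chi$, and the last comes from $n\cdot{\cal J}$.

The adjugate $B^\sharp=\tr B-B$ reverses products, and $(1+A)^\sharp=1-A$. Hence
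\[
W=2{\cal Z}+(Z^\sharp+\tau)(1+A)\,,\qquad{\cal Z}=\half\tr[Z(1+A)]\,.
\]
Moreover $(1+A)\Delta\zeta=-x\Delta^2\zeta$. Every term of $T\zeta$ thus has a factor $\Delta$ on the left, and $T\zeta/(1-\bm a\cdot\bm k)=x\rho\,\Delta\,{\cal F}$ with
\begin{gather}
{\cal F}=\frac1{1-\bm a\cdot\bm k}\left[\half\Delta(AX+Y)-\frac rx{\cal Z}-\frac V{1-xk_3}\right]\zeta\,,\label{gen}\\
X=\bar r\Phi-\tfrac14r\tau K\,,\qquad Y=\half\bar rK\Phi-\half r\Phi K+r(Z^\sharp+2\tau)\,.\nonumber
\end{gather}
This is the generating function of all the helicity amplitudes. Let $F$ be its image under $\Phi\to\Psi(\nabla_k)/L!$. On squaring, the factor $\Delta^2=4u$ cancels the $1/u$ in $|ds|=2M(1+\gamma)\,du/u$. Collecting the constants and restoring $m_c$, we find
\begin{equation}\label{master}
D_{(-\frac12;\lambda)}(z)={\cal N}_L\,\frac{rz^3(1-z)^2}{(1-\bar rz)^4}\,\frac{\av{F^\dagger F}}{\|\Psi\|^2}\,,\qquad{\cal N}_L=\frac{\alpha_s^2C_F^2|R^{(L)}(0)|^2}{4\pi N_c\,m_c^{2L+3}}\,.
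\end{equation}

We now carry out the projection. It turns $\Phi\,k^{i_1}\cdots k^{i_p}/(1-\bm a\cdot\bm k)$ into
\[
\frac{(L-p)!}{L!}\,\partial_{i_1}\cdots\partial_{i_p}\Psi(\bm a)\,,
\]
and into zero if $p>L$. When the second denominator is present, a Feynman parameter shows that the resulting polynomial $f$, of degree $d=L-p$, is replaced by
\begin{equation}\label{tilde}
\tilde f=(d+1)\int_0^1dy\,f(x\bm n+y\rho\,\bm e)\,.
\end{equation}
We use the solid harmonics $G_{dm}$ defined, with $a_\pm=a_1\pm ia_2$, by
\begin{equation}
\Big(a_3-\frac{\omega a_+}2+\frac{a_-}{2\omega}\Big)^d=\sum_m\omega^mG_{dm}(\bm a)\,,\qquad g_{dm}=\frac{(d!)^2}{(d+m)!\,(d-m)!}\,.
\end{equation}
On the unit sphere $G_{dm}=[4\pi g_{dm}/(2d+1)]^{1/2}Y_{dm}$. Both $G_{dm}$ and $g_{dm}$ vanish for $|m|>d$. With $G=G_{J\lambda}(\bm a)$ and $N_G=g_{J\lambda}/(2J+1)$, the four states of spin $J$ are
\begin{equation}\label{states}
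\begin{array}{lll}
S=0,\ L=J:&\Psi_0=G,&\|\Psi_0\|^2=N_G,\\[3pt]
S=1,\ L=J-1:&\Psi_-=\frac1J\,\bm\sigma\cdot\nabla G,&\|\Psi_-\|^2=\frac{2J+1}JN_G,\\[3pt]
S=1,\ L=J:&\Psi_1=-i\bm\sigma\cdot(\bm a\times\nabla)G,&\|\Psi_1\|^2=J(J+1)N_G,\\[3pt]
S=1,\ L=J+1:&\Psi_+=\big(A-\frac{a^2}{2J+1}\bm\sigma\cdot\nabla\big)G,&\|\Psi_+\|^2=\frac{J+1}{2J+1}N_G.
\end{array}
\end{equation}
These are conjugate wave functions, so the meson has $J_3=-\lambda$ and helicity $\lambda$. Their first columns are
\begin{gather}
\Psi_0\zeta=\binom{G_{J\lambda}}0,\qquad\Psi_-\zeta=\binom{G_{J-1,\lambda}}{G_{J-1,\lambda+1}},\qquad\Psi_1\zeta=\binom{\lambda G_{J\lambda}}{(J+\lambda+1)G_{J,\lambda+1}},\nonumber\\
\Psi_+\zeta=\frac1{(J+1)(2J+1)}\binom{[(J+1)^2-\lambda^2]\,G_{J+1,\lambda}}{-(J+\lambda+1)(J+\lambda+2)\,G_{J+1,\lambda+1}}.\label{cols}
\end{gather}

For the singlet, $\tau=0$ and $K\Phi=\Phi K\to\Psi_-$. For a triplet write $K\Phi=\half\tau+C$ and $\Phi K=\half\tau-C$, so that
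\[
Z=\Phi-\half\kappa_-\tau-\kappa_+C-\half\kappa\tau K\,.
\]
The projection turns $\tau$ into a divergence and $C$ into a curl. Both vanish for $\Psi_-$. For $\Psi_1$ we get $\tau\to0$ and $C\to-(J+1)\Psi_-$. For $\Psi_+$ we get
\[
\half\tau\to c_J\Psi_0\,,\qquad C\to\frac{c_J\Psi_1}{J+1}\,,\qquad\half\tau K\to c_J\Psi_-\,,\qquad c_J=\frac{2J+3}{2J+1}\,.
\]
Also $\half\tr A\Psi$ equals $G$, $0$ and $\frac{J+1}{2J+1}a^2G$ for $\Psi_-$, $\Psi_1$ and $\Psi_+$. Keeping the same letters for the projected quantities, we obtain
\begin{equation}\label{list}
\begin{array}{lll}
\Psi_0:&X=\bar r\Psi_0,&Y=r\Psi_0+\kappa_-\Psi_-,\\
&{\cal Z}=\kappa_+G,&V=\Psi_0+(\kappa-\half\sigma_3)\Psi_-;\\[7pt]
\Psi_-:&X=\bar r\Psi_-,&Y=-r\Psi_-,\\
&{\cal Z}=G,&V=\Psi_-;\\[7pt]
\Psi_1:&X=\bar r\Psi_1,&Y=-r\Psi_1-(J+1)\kappa_+\Psi_-,\\
&{\cal Z}=(J+1)\kappa_+G,&V=\Psi_1+(J+1)(\kappa+\half\sigma_3)\Psi_-;\\[7pt]
\Psi_+:&X=\bar r(\Psi_+-\kappa c_J\Psi_-),&Y=-\frac r{\bar r}X+\kappa_+c_J\big[\frac{\Psi_1}{J+1}+(1+4r\bar r)\Psi_0\big],\\[3pt]
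&{\cal Z}=-\frac{1+8(J+1)x\rho u}{2(2J+1)}G,&V=\Psi_++c_J\big[(\kappa-\half\sigma_3)\Psi_0\\
&&\qquad\quad-(\kappa+\half\sigma_3)\frac{\Psi_1}{J+1}-\kappa\sigma_3\Psi_-\big].
\end{array}
\end{equation}
For $J=0$ one puts $\Psi_-=\Psi_1=0$, and the traces are instead ${\cal Z}=1$ for $^1S_0$ and ${\cal Z}=1-4x\rho u-3\kappa_-$ for $^3P_0$. If $X_{1,2}$ are the components of $X\zeta$, and likewise for $Y$ and $V$, then
\begin{equation}\label{F12}
\begin{aligned}
F_1&=u\,[(1-2x)X_1-Y_1]+\half e_-(Y_2-X_2)-\tilde V_1-\frac rx{\cal Z}\,,\\
F_2&=u\,[(1-2x)X_2+Y_2]+\half e_+(X_1+Y_1)-\tilde V_2\,.
\end{aligned}
\end{equation}

It remains to average over $\bm e$. Let $B^d_l=\binom dl\rho^lx^{d-l}$. The binomial theorem applied to Eqn.~(\ref{sphere}) gives $G_{dm}(\bm a)=\sum_lB^d_l\,G_{lm}(\bm e)$. From Eqn.~(\ref{tilde}) and the three-term recurrences of the spherical harmonics, the coefficient of $G_{lm}(\bm e)$ in each kind of term is
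\begin{equation}\label{rules}
\begin{aligned}
G_{dm}&\to B^d_l\,,\qquad\qquad\tilde G_{dm}\to\frac{d+1}{l+1}B^d_l\,,\\
2u\,G_{dm}&\to B^d_l-\frac{l^2-m^2}{l(2l-1)}B^d_{l-1}-\frac{l+1}{2l+3}B^d_{l+1}\,,\\
e_\pm G_{d,m\mp1}&\to\mp\frac{(l\pm m)(l\pm m-1)}{l(2l-1)}B^d_{l-1}\pm\frac{l+1}{2l+3}B^d_{l+1}\,.
\end{aligned}
\end{equation}
The terms with $B^d_{l-1}$ are absent for $l=0$. Let $f_{1l}$ and $f_{2l}$ be the results of these substitutions in $F_1$, with $m=\lambda$, and in $F_2$, with $m=\lambda+1$. Orthogonality gives our main result,
\begin{equation}\label{main}
\boxed{\;D_{(-\frac12;\lambda)}(z)=\frac{{\cal N}_L}{\|\Psi\|^2}\,\frac{rz^3(1-z)^2}{(1-\bar rz)^4}\sum_{l=0}^{L+1}\frac{g_{l\lambda}\,f_{1l}^2+g_{l,\lambda+1}\,f_{2l}^2}{2l+1}\;}
\end{equation}
For mixed states, such as $^1L_L$--$^3L_L$ or $^3S_1$--$^3D_1$, one adds the amplitudes with the weights and phases of Eqn.~(\ref{proj}) before squaring. For unequal flavors the same diagram also produces every color octet wave; the sum over octet colors replaces $C_F^2$ by $C_F/2N_c$.

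As an example we write out the series $^3S_1,{}^3P_2,{}^3D_3,\dots$, which has $J=L+1$:
\begin{equation}\label{leading}
\begin{aligned}
f_{1l}&=\frac{B^J_l}J\left[\frac{J-l}{2x}-\frac{l-\lambda}{2\rho}-\frac{rJ}x-U_l(\lambda)\right],\\
f_{2l}&=\frac{B^J_l}J\left[(1-2r)\Big(\frac{J-l}{2x}-\frac{l+\lambda+1}{2\rho}\Big)-U_l(\lambda+1)\right],\\
U_l(m)&=\frac{J(J-l)}{(l+1)x}+\bar r\left[J-l-\frac{(l^2-m^2)x}{(2l-1)\rho}-\frac{(J-l)(J-l-1)\rho}{(2l+3)x}\right].
\end{aligned}
\end{equation}
The two extreme helicities of this series add up to
\begin{equation}\label{top}
D^{|\lambda|=J}=\frac{{\cal N}_L}{2J+1}\frac{rz(1-z)^{2J}}{(1-\bar rz)^{2J+2}}\Big[J(2-2z+z^2+4zx)+(J+1)(z^2+4x^2)\Big].
\end{equation}

Several comparisons with earlier work are possible. For $J=1$, Eqn.~(\ref{top}) is the function $D^T$ of Ref.~\cite{CY}, whose constant is $N={\cal N}_0/6$. The case $\lambda=0$ gives
\[
D^L=\half D^T-{\cal N}_0\,\frac{r^2\bar r\,z^3(1-z)^2}{(1-\bar rz)^4}\,,
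\]
which is the longitudinal function of that paper. As $z\to0$ the term ${\cal Z}$ dominates. For $J\ge1$, and in the order of Eqn.~(\ref{states}),
\begin{equation}\label{smallz}
\sum_\lambda D_{(h;\lambda)}\simeq{\cal N}_L\,rz\times\left\{\frac{2J+1}{4\bar r^2},\quad J,\quad\frac{(2J+1)(J+1)}{4J\bar r^2},\quad\frac1{4(J+1)}\right\}.
\end{equation}
The first three entries agree with the P- and D-wave functions of Refs.~\cite{yuanP,CYD}. A convenient interior point is $r=1/4$, $z=4/5$, where $x=\rho=1/2$. There Eqn.~(\ref{master}) requires the polynomials of Ref.~\cite{yuanP} for $^1P_1$, $^3P_0$, $^3P_1$ and $^3P_2$ to equal $0.422016$, $0.913536$, $0.255552$ and $0.756224$, and they do.

We disagree with the $^3D_1$ function of Ref.~\cite{CYD}, which has $(1+4r)^2/8\bar r^2$ where Eqn.~(\ref{smallz}) has $1/8$. That paper replaces $v(p_2)\bar u(p_1)$ by a multiple of $(\slashed p_2-m_c)\slashed\epsilon(\slashed p_1+m_b)$. In our notation this matrix is proportional to
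\[
\begin{pmatrix}\half K\Phi&\half\kappa K\Phi K\\ \Phi-\half\kappa K\Phi K&\kappa\Phi K\end{pmatrix},
\]
whereas the product of the spinors has only $\Phi$ in the lower left corner. The extra term is of second order in $\bm k$. For $L\le2$ it affects only $^3D_1$, to whose amplitude it adds $-\frac53\kappa F[^3S_1]$. The same term would double the standard $^3D_1$ leptonic coupling $5R''(0)/(2\sqrt2\,m_c^2)$ \cite{novikov}, which our spinors reproduce.

If we insert the extra term, we recover the first three powers of $z$ in Eqn.~(34) of Ref.~\cite{CYD} for all $r$. We also recover its equal mass polynomial at $z=2/3$ and $z=1$. For unequal masses the polynomial printed there is still smaller at $z=1$, by $1500\,r^7(1-2r)^2$, and we have not traced this remaining difference. Neither difference affects the comparisons made below.

\section{Heavy Quark Spin Symmetry}

The variable $1/x$ is the scaling variable of Jaffe and Randall \cite{JR}. When $r\to0$ at fixed $x$, the trace term drops out of Eqn.~(\ref{gen}), and
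\[
X=\Phi\,,\qquad Y=\half K\Phi\,,\qquad V=(1-\half\sigma_3K)\Phi\,.
\]
The heavy quark spinor then enters only through $\xi^\dagger\zeta$, so its spin is conserved in every partial wave. We can take $\Psi$ to be a light spinor wave function times $\zeta^\dagger$.

Let the light degrees of freedom have angular momentum $j$ and helicity $\mu$. Put $\nu=j+\half$ and $m=\mu-\half$, and define
\begin{equation}\label{psi}
\psi=\binom{G_{\nu-1,m}}{G_{\nu-1,m+1}},\qquad A\psi=\frac1\nu\binom{(\nu-m)G_{\nu m}}{-(\nu+m+1)G_{\nu,m+1}}.
\end{equation}
The function $\psi$ describes the doublet with $j=L+\half$, which we label $+$. The function $A\psi$ describes the doublet with $j=L-\half$, which we label $-$. On the unit sphere both have mean square
\[
n_\mu=\frac{[(\nu-1)!]^2}{(j+\mu)!\,(j-\mu)!}\,.
\]
Since $\bm\sigma\cdot\nabla\psi=0$ and $\bm\sigma\cdot\nabla(A\psi)=(2\nu+1)\psi$, the amplitudes are $F^\pm=\half\Delta\phi^\pm-F_n^\pm$, with
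\begin{equation}\label{HQ}
\begin{aligned}
\phi^+&=A\psi\,,&F_n^+&=\tilde\psi\,,\\
\phi^-&=(a^2+\beta)\psi\,,&F_n^-&=\widetilde{A\psi}-\beta\sigma_3\tilde\psi\,,\qquad\beta=1+\frac1{2\nu}\,.
\end{aligned}
\end{equation}

For any $r$, Eqn.~(\ref{master}) can be written
\begin{equation}\label{dx}
D\,dz={\cal N}_L\,z^3\rho^2\,\frac{\av{F^\dagger F}}{\|\Psi\|^2}\,dx\,,\qquad z=\frac x{r+\bar rx}\,.
\end{equation}
The product $zF$ stays bounded as $r\to0$, so the limit may be taken under the integral. The probability of producing the light state $(j,\mu)$ is therefore $2{\cal N}_LP^\pm_{j\mu}$, where
\begin{equation}\label{Pdef}
P^\pm_{j\mu}=\frac1{n_\mu}\int_0^1dx\,\rho^2\av{|F^\pm|^2}\,.
\end{equation}
An unpolarized quark gives the member of the doublet with spin $J$ and helicity $\lambda$ with probability
\begin{equation}\label{CG}
{\cal N}_L\sum_h|\langle j,\lambda-h;\half,h|J\lambda\rangle|^2P^\pm_{j,\lambda-h}\equiv{\cal N}_L\frac{2J+1}{2j+1}\,{\cal P}_{J\lambda}\,.
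\end{equation}
The squared coefficients add up to $(2J+1)/(2j+1)$, so ${\cal P}_{J\lambda}$ is a weighted mean of $P_{j,\lambda-1/2}$ and $P_{j,\lambda+1/2}$.

\section{Spin Alignment in Heavy Quark Fragmentation}

We now evaluate Eqn.~(\ref{Pdef}) for all $j$ and $\mu$. Write $P=I_1-2I_2+I_3$, where $I_1$ comes from $|\half\Delta\phi|^2$, $I_2$ from the interference and $I_3$ from $|F_n|^2$.

The spheres (\ref{sphere}) fill the unit ball, with $d^3a=2u\rho^2dx\,d\Omega_e$. Thus $n_\mu I_1=\int d^3a\,|\phi|^2/8\pi$, and
\begin{equation}
I_1^+=\frac1{2(2\nu+3)}\,,\qquad I_1^-=\frac12\left[\frac1{2\nu+5}+\frac{2\beta}{2\nu+3}+\frac{\beta^2}{2\nu+1}\right].
\end{equation}

The interference term is also independent of $\mu$. To see this, write it as
\[
n_\mu I_2={\rm Re}\int\frac{d^3a}{4\pi(1-a^2)}\,\phi^\dagger\,(x\rho\,\Delta F_n)\,.
\]
Up to a function of $a^2$, the last factor is the projection of $n\cdot{\cal J}/(\ell^2\,n\cdot\ell)$. Fix $|\bm a|<1$ and integrate over the directions of $\bm a$. Allow different members of the multiplet in $\phi$ and $F_n$, and let $\bm n$ vary with these states held fixed. This defines a smooth, rotationally covariant matrix ${\cal C}(\bm n)$.

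The Laplacian on the sphere of directions $\bm n$ gives $\nabla_n^2\log n\cdot\ell=\ell^2/(n\cdot\ell)^2-1$. Differentiating with respect to $\ell$ along ${\cal J}$, and using $\ell\cdot{\cal J}=0$, we get
\[
\nabla_n^2\,\frac{n\cdot{\cal J}}{\ell^2\,n\cdot\ell}=-\frac{2\,n\cdot{\cal J}}{(n\cdot\ell)^3}\,.
\]
The gluon propagator has disappeared. The right side depends on $\bm k$ and $\eta$ only through $(1-\half\bm\sigma\cdot\bm n\,K)\eta/(1-x\,\bm n\cdot\bm k)^3$, which is covariant under rotations about $\bm n$. It sends a state with angular momentum $\mu$ about $\bm n$ to a Pauli spinor with the same angular momentum, and so it vanishes unless $\mu=\pm\half$.

By axial and reflection symmetry, $\nabla_n^2{\cal C}$ is therefore a multiple of the projector on these two states. Its trace is zero, because $\tr{\cal C}$ is a rotational invariant and hence a constant. It follows that $\nabla_n^2{\cal C}=0$, so ${\cal C}$ is constant. A constant covariant matrix is a multiple of the identity, which proves the claim.

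We may thus calculate $I_2$ at $\mu=j$. There $\psi=\tilde\psi=(-\rho e_+/2)^{\nu-1}\zeta$ and $\widetilde{A\psi}=(A+x/\nu)\psi$. The quantity ${\rm Re}\,\half\phi^\dagger\Delta F_n$ equals $[\rho^2u(1-u)]^{\nu-1}$ times $u(1-2x)$ for the $+$ doublet, and times $u(a^2+\beta)(1+\beta-2\beta x)$ for the $-$ doublet. Beta integrals give
\begin{equation}
\begin{aligned}
I_2^+&=\frac\nu{2(\nu+1)(2\nu+1)}\,,\\
I_2^-&=\frac{(4\nu+1)(4\nu+3)}{8\nu(\nu+1)(2\nu+1)}-\frac{4\nu+5}{2(\nu+2)(2\nu+1)(2\nu+3)}\,.
\end{aligned}
\end{equation}

All the alignment therefore comes from $I_3$. We use Eqn.~(\ref{rules}) and
\[
\int_0^1dx\,\rho^2(B^d_l)^2\frac{g_{lm}}{2l+1}=\frac{2(l+1)(d!)^2}{(2d+3)!}\binom{2l}{l+m}\binom{2d-2l}{d-l}.
\]
The two spinor components combine into $C_l=\binom{2l}{l+m}+\binom{2l}{l+m+1}=\binom{2l+1}{l+m+1}$. It is convenient to define, for $0\le i\le\nu-1$,
\begin{equation}\label{theta}
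\theta_i(\mu)=\binom{2i}i\frac{C_{\nu-1-i}}{C_{\nu-1}}=\binom{j+\mu}i\binom{j-\mu}i\bigg/\binom{2j}{2i}\,.
\end{equation}
For the $+$ doublet we find directly $I_3^+=\frac\nu{2\nu+1}\sum_i\theta_i/(\nu-i)$.

For the $-$ doublet put $\hat\nu=\nu+\half$ and $\hat l=l+\half$. The coefficient of $G_{lm}(\bm e)$ in the upper component of $F_n^-$ is
\[
\frac{B^\nu_l}{\nu(l+1)}\left[(\nu+1)(\hat\nu-\mu)-\frac{\hat\nu(\nu-l)}x\right].
\]
The lower component contributes the same with $\mu\to-\mu$. Squaring, integrating, and using $\binom{2l}{l+m}=C_l(\hat l+\mu)/2\hat l$, we obtain
\begin{gather*}
I_3^-=\frac1{\nu+1}+\frac1{2\nu(2\nu+1)(2\nu+3)}\sum_{l=0}^\nu\frac{C_l}{C_{\nu-1}}\binom{2\nu-2l}{\nu-l}Q_l\,,\\
(l+1)\,Q_l=\hat\nu^2\left[\frac{(2\nu+3)(\nu-l)}{2\nu-2l-1}-\nu-2\right]+\mu^2\left[\nu+1+\frac{\hat\nu}{\hat l}\right].
\end{gather*}
The term $1/(\nu+1)$ corrects for the absence of the cross term of the square at $l=\nu$. We remove $\mu^2$ with the identity $\mu^2C_l=\hat l^2C_l-4l\hat l\,C_{l-1}$ and shift $l$ in its second term. This replaces $Q_l$ by
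\[
\frac{\nu-l}{2\nu-2l-1}\left[\frac{2\nu+1}{4(l+1)}+\frac\nu{l+2}\right].
\]

Adding the three pieces, we arrive at
\begin{equation}\label{Pfinal}
\boxed{\begin{aligned}
P^+_{j\mu}&=p_++\frac\nu{2\nu+1}\sum_{i=0}^{\nu-1}\frac{\theta_i(\mu)}{\nu-i}\,,\\
P^-_{j\mu}&=p_-+\frac1{2\nu+3}\sum_{i=0}^{\nu-1}\theta_i(\mu)\left[\frac1{4\nu(\nu-i)}+\frac1{(2\nu+1)(\nu+1-i)}\right],
\end{aligned}}
\end{equation}
where
\begin{align*}
p_+&=\frac1{2(2\nu+3)}-\frac\nu{(\nu+1)(2\nu+1)}\,,\\
p_-&=\frac1{8\nu^2}-\frac1{3\nu}+\frac1{4(\nu+1)}+\frac5{3(2\nu+3)}-\frac1{\nu+2}+\frac1{2(2\nu+5)}\,.
\end{align*}
By the Vandermonde identity
\begin{equation}\label{vdm}
\sum_\mu\binom{j+\mu}i\binom{j-\mu}i=\binom{2j+1}{2i+1},
\end{equation}
the mean of $\theta_i$ over $\mu$ is $1/(2i+1)$. In terms of the harmonic numbers $H_k=1+\frac12+\dots+\frac1k$, the means of $P^\pm_{j\mu}$ are then
\begin{equation}\label{Pbar}
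\begin{aligned}
\bar P^+&=p_++\frac{2\nu H_{2\nu}}{(2\nu+1)^2}\,,\\
\bar P^-&=p_-+\frac1{(2\nu+1)(2\nu+3)}\left[\frac{H_{2\nu}}{2\nu}+\frac{2H_{2\nu+2}}{2\nu+3}-\frac1{2\nu+1}\right].
\end{aligned}
\end{equation}
A meson of spin $J$ is produced with total probability $(2J+1){\cal N}_L\bar P^\pm$, and the Falk--Peskin parameters are
\begin{equation}
w_{|\mu|}=P^\pm_{j\mu}/(\nu\bar P^\pm)\,.
\end{equation}
Table~\ref{tab} lists them through $L=3$. Its first five values of $\bar P$ agree with the $r\to0$ limits of Refs.~\cite{CY,yuanP,CYD}, and its P-wave $w_{3/2}$ is that of Chen and Wise \cite{CW}.

Equation~(\ref{Pfinal}) also settles the direction of the alignment. Each $\theta_i$ has a positive coefficient and is non-increasing in $|\mu|$, and $\theta_1\propto j^2-\mu^2$ decreases strictly. Hence, in every doublet with $j\ge3/2$,
\begin{equation}\label{mono}
w_{1/2}>w_{3/2}>\dots>w_j\,.
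\end{equation}
Both weights in Eqn.~(\ref{CG}) are positive for $|\lambda|<j+\half$, so the meson populations ${\cal P}_{J\lambda}$ decrease strictly with $|\lambda|$ as well.

This trend is opposite to the small transverse excess of the $B_c^*$. For vector mesons the asymmetry parameter of Ref.~\cite{CY} is $\alpha={\cal P}_{10}/{\cal P}_{11}-1$ in the heavy quark limit. For the $^3D_1$ state we find
\[
\alpha=\frac{3(1-2w_{3/2})}{1+2w_{3/2}}=\frac{162}{155}\,,
\]
to be compared with $\alpha\simeq-5r/4$ for the $^3S_1$ state.

The limit of high spin is simple. Let $j\to\infty$ with $|\mu|/j$ tending to a nonzero value. Then $\theta_i\to\binom{2i}i[(1-\mu^2/j^2)/4]^i$, a series whose sum is $j/|\mu|$. The limit may be taken term by term, since the nonzero terms have $j-i\ge|\mu|$ and
\[
\frac{\theta_{i+1}}{\theta_i}=\frac{2i+1}{2i+2}\,\frac{(j-i)^2-\mu^2}{(j-i)(j-i-\half)}
\]
stays below a constant smaller than one. With $p_+\simeq-1/4\nu$ and $p_-\simeq-5/16\nu^3$, we get
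\begin{equation}
w^+_{|\mu|}\simeq\frac1{\log j}\Big(\frac1{|\mu|}-\frac1{2j}\Big),\qquad w^-_{|\mu|}\simeq\frac1{\log j}\Big(\frac1{|\mu|}-\frac5{6j}\Big).
\end{equation}

\section{Mean Longitudinal Momentum Fraction}

For S-wave mesons, $\langle z\rangle$ hardly distinguishes the polarizations \cite{CY}. We now show that for $j\ge3/2$ it does so already in its leading term at small $r$.

Insert $1-z=r\rho/(r+\bar rx)$ into Eqn.~(\ref{dx}). The amplitude differs from its heavy quark limit by ${\cal O}(r/x)$, uniformly in $x$. This difference changes the integral by at most a constant times $\int_0^1dx\,r^2/(r+\bar rx)^2=r$. What remains has the form
\[
\int_0^1dx\,\frac{r\,x^3\varphi(x)}{(r+\bar rx)^4}=\varphi(0)\,r\log\frac1r+{\cal O}(r)\,,
\]
with $\varphi$ a polynomial. At $x=0$ we have $\bm a=\bm e$ and $\tilde f=f$, so Eqn.~(\ref{HQ}) becomes
\[
F^+=-\half(A+\sigma_3)A\psi\,,\qquad F^-=\frac1{4\nu}(A+\sigma_3)\psi\,.
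\]
Here $(A+\sigma_3)^2=2(1+e_3)$, and $|\psi|^2$ is even in $\bm e$. Thus $\av{|F^\pm|^2}/n_\mu$ equals $b_+=1/2$ or $b_-=1/8\nu^2$ for every $\mu$. The normalizing probability has corrections of order $r\log r$, which do not matter here. For an unpolarized quark we conclude that
\begin{equation}
\langle z\rangle_{J\lambda}=1-\frac{b_\pm}{{\cal P}_{J\lambda}}\,r\log\frac1r+{\cal O}(r)\,.
\end{equation}
For the $B_c^*$ the coefficient is $15/8$ in both polarizations, as also follows from the moments in Ref.~\cite{CY}. For $j\ge3/2$ it increases strictly with $|\lambda|$, so at sufficiently small $r$ the states of larger helicity are softer. For $^3P_2$ it is $21/17$, $105/71$ and $105/29$ at $|\lambda|=0,1,2$.

\section{Transverse Momentum $p_\perp$ Dependence}

Let $t=p_\perp/M$, where $p_\perp$ is measured from the direction of the fragmenting quark. The relation $s=(M^2+p_\perp^2)/z+(m_c^2+p_\perp^2)/(1-z)$ and Eqn.~(\ref{kin}) give
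\begin{equation}
u=\frac{(1-\bar rz)^2}{t^2+(1-\bar rz)^2}\,.
\end{equation}
The sphere (\ref{sphere}) is thus a stereographic image of the transverse momentum plane. Undoing the average in Eqn.~(\ref{master}), we have for all states and all $r$
\begin{equation}
D_{(-\frac12;\lambda)}(z,t)=2{\cal N}_L\,\frac{rz^3(1-z)^2}{(1-\bar rz)^2}\,\frac t{[t^2+(1-\bar rz)^2]^2}\,\frac{|F_1|^2+|F_2|^2}{\|\Psi\|^2}\,,
\end{equation}
with $F_{1,2}$ from Eqn.~(\ref{F12}). Products of amplitudes with different $\lambda$ give the off-diagonal elements of the meson density matrix.

The components $F_1$ and $F_2$ are polynomials in $\bm e$ with azimuthal quantum numbers $\lambda$ and $\lambda+1$. Hence $F^\dagger F$ contains the factor $[u(1-u)]^{|\lambda-h|-1/2}$, and at fixed $z$
\begin{equation}
D_{(h;\lambda)}(z,t)=\begin{cases}{\cal O}(t^{2|\lambda-h|})\,,&t\to0\,,\\ {\cal O}(t^{-2-2|\lambda-h|})\,,&t\to\infty\,.\end{cases}
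\end{equation}
However large $J$ is, only $\lambda=0$ and $\lambda=2h$ can have the $1/t^3$ tail.

For the series $J=L+1$ the ratio of the two tails is elementary. At $u=0$ we have $G_{dm}=\delta_{m0}$ and $\tilde G_{L0}=s_L\equiv1+x+\dots+x^L$, so that
\begin{equation}
\lim_{t\to\infty}\frac{D^{|\lambda|=1}(z,t)}{D^{\lambda=0}(z,t)}=\frac{J+1}J\left(\frac{s_L}{s_L+r/x}\right)^2.
\end{equation}
For $L=0$ this is $2z^2/(1+rz)^2$, in agreement with Ref.~\cite{CY}.

\section{Spin Counting Rule}

Let $D(z)$ be summed over $\lambda$, and continue it to the function $f(x_B)=x_BD(1/x_B)$. Cheung and Yuan \cite{CYD} expected a pole of order $2L+6$,
\begin{equation}
f(x_B)=\frac{A_0}{(x_B-\bar r)^{2L+6}}+\frac{A_1}{(x_B-\bar r)^{2L+5}}+\cdots.
\end{equation}
The Braaten--Levin rule, as stated in Refs.~\cite{yuanP,CYD}, says that at fixed $L$ the coefficient $A_0$ is proportional to $2J+1$. On the evidence of the D waves, Ref.~\cite{CYD} conjectured that both $A_0$ and $A_1$ obey this rule for all $L$. We now prove the conjecture and find the coefficients.

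By Eqn.~(\ref{master}),
\[
f=\frac{{\cal N}_L}r\,x^2\rho^2\,{\cal S}\,,\qquad{\cal S}=\sum_\lambda\frac{\av{F^\dagger F}}{\|\Psi\|^2}\,,\qquad x=\frac r{x_B-\bar r}\,.
\]
So $f$ is a polynomial in $x$, and we need its two highest terms. At fixed $\bm e$ and large $\rho$, each power of $\bm k$ in the numerator of Eqn.~(\ref{gen}) lowers the power of $\rho$ by one. The matrix $X$ has no term linear in $\bm k$. Using $-A/x\to\Delta$ and $\Delta\Psi^\sharp+\tr(\Psi\Delta)=\Psi\Delta$, we obtain for all four series
\begin{equation}\label{largex}
F=\half\bar r\,\Delta A\,\Psi(\bm a)\zeta+\big[\half r\,\Psi(\bm a)\Delta-\tilde\Psi\big]\zeta+{\cal O}(\rho^{L-1})\,.
\end{equation}

Consider the matrix $\sum_\lambda\Psi(\bm a)^\dagger\Psi(\bm a')/\|\Psi\|^2$. It is rotationally covariant, and even when both arguments change sign. It is therefore a scalar plus a multiple of $\bm\sigma\cdot(\bm a\times\bm a')$. The scalar is harmonic of degree $L$ in each argument, and its normalization at $\bm a=\bm a'$ fixes it to be $(2J+1)\sum_mG^*_{Lm}(\bm a)G_{Lm}(\bm a')/g_{Lm}$. All the arguments that occur in Eqn.~(\ref{largex}) lie in the plane of $\bm e$ and $\bm n$. The term with $\bm\sigma$ thus has zero expectation value in $\zeta$.

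In the cross term of $F^\dagger F$ we may put $A\Delta=4\rho u$, and we find
\begin{equation}\label{S}
\frac{\cal S}{2J+1}=\bar r^2\av{u\,a^{2L+2}}-4\bar r\rho\,\av{r\,u^2a^{2L}+u\,{\cal W}}+{\cal O}(\rho^{2L})\,,
\end{equation}
where ${\cal W}=\sum_mG^*_{Lm}\tilde G_{Lm}/g_{Lm}$. The displayed terms depend on the state only through $L$. This proves the conjecture.

To evaluate them we use $a^2=1-4\rho u+4\rho^2u$. In the last average we may set $x=-\rho$. Equations (\ref{rules}) and (\ref{vdm}), together with $(l^2-m^2)g_{lm}=l^2g_{l-1,m}$, then give
\[
4\av{u\,{\cal W}}\simeq\rho^{2L}\sum_{l=0}^L\binom{2L+3}{2l+2}\Big[\frac1{2l+3}+\frac1{2L-2l+3}\Big]=\rho^{2L}\,\frac{4^{L+2}-2L-6}{2L+5}\,.
\]
The two coefficients are
\begin{equation}
\begin{aligned}
A_0&=(2J+1)\,{\cal N}_L\,\frac{4^{L+1}}{L+3}\,r^{2L+5}\,\bar r^2\,,\\
A_1&=\frac{A_0}{r\bar r}\left[(L+4)r-(L+3)+\frac{(L+3)(4^{L+2}-2L-6)}{4^{L+1}(2L+5)}\right].
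\end{aligned}
\end{equation}
For $L=2$ the bracket is $(576r-275)/96$, and both coefficients agree with Eqns.~(58)--(61) of Ref.~\cite{CYD}.

\section{Conclusions}

We have extended the polarized $B_c^*$ fragmentation functions to the whole spectrum of heavy mesons. Equation~(\ref{main}) covers every $^{2S+1}L_J$ state, every helicity and every mass ratio at order $\alpha_s^2$. It replaces a separate calculation for each partial wave by a sum with at most $L+2$ terms, and it leads to a proof of the spin counting conjecture for all $L$.

In the heavy quark limit, Eqn.~(\ref{Pfinal}) gives all the Falk--Peskin parameters. Small helicities are favored in every doublet with $j\ge3/2$, and the effect is large. In the D-wave doublet with $j=5/2$, for example, the helicities $\pm\half$ carry 64\% of the probability, against one third for an unaligned state. Such populations can be tested through decay angular distributions.

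Our results are of leading order in $\alpha_s$ and in $v$ for each wave. They complement the corrections known for S and P waves and do not include them. Complete rates for excited states also need the color octet matrix elements. For heavy-light mesons the formulas are a model, in the same sense as the S-wave functions that they generalize.

\begin{table}[h]
\centering
\caption{\label{tab}\small The mean probability $\bar P$ and the Falk--Peskin parameters in the heavy quark limit, from Eqns.~(\ref{Pfinal}) and (\ref{Pbar}).}
\medskip
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|cc|c|cccc|}
\hline\hline
$L$&$j$&$\bar P$&$w_{1/2}$&$w_{3/2}$&$w_{5/2}$&$w_{7/2}$\\
\hline
0&1/2&$\frac4{15}$&1&&&\\
1&1/2&$\frac1{14}$&1&&&\\
1&3/2&$\frac{19}{70}$&$\frac{85}{114}$&$\frac{29}{114}$&&\\
2&3/2&$\frac{209}{10080}$&$\frac{317}{418}$&$\frac{101}{418}$&&\\
2&5/2&$\frac{313}{1260}$&$\frac{601}{939}$&$\frac{223}{939}$&$\frac{115}{939}$&\\
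3&5/2&$\frac{4849}{498960}$&$\frac{9601}{14547}$&$\frac{3463}{14547}$&$\frac{1483}{14547}$&\\
3&7/2&$\frac{14033}{62370}$&$\frac{32469}{56132}$&$\frac{12581}{56132}$&$\frac{6861}{56132}$&$\frac{4221}{56132}$\\
\hline
\end{tabular}
\end{table}

\end{document}
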